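\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\bS{\mathbb{S}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\DeclareMathOperator\Gram{Gram}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\im{im}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Cob{Cob}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\begin{document}
\title{Quartic Curves, Scrolls, and Their Gram Matrices}
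\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth ternary quartic has $63$ Gram matrices of rank three. We describe
its Gram matrices of all ranks. Those of rank at most four form an affine
part of the Kummer threefold of the curve, and the Gram determinant gives an
equation for the Coble quartic. It follows that the algebraic degrees of
semidefinite programming are $63$, $38$ and $1$ for every smooth quartic.
If the quartic is also positive, its sums of four squares form a three-torus
modulo inversion, swept out by the boundaries of the two-dimensional faces of
the Gram spectrahedron, and there are at most three edges. We also extend the
count of Gram matrices of minimal rank, and the determination of the Steiner
graph, to all smooth varieties of minimal degree.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gram matrix} of a ternary quartic $f(x,y,z)$ is a complex symmetric
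$6\times 6$-matrix $G$ that satisfies
\[
 f \;=\; (x^2,y^2,z^2,xy,xz,yz)\cdot G\cdot (x^2,y^2,z^2,xy,xz,yz)^T .
\]
A Gram matrix of rank $r$ encodes a representation of $f$ as a sum of $r$
squares, up to orthogonal transformations. The Gram matrices form a
six-dimensional affine space $\cG$, and we write $\cG_r\subset\cG$ for the
locus of rank at most $r$. If $f$ is real and positive, then the real positive
semidefinite (psd) matrices in $\cG$ form a six-dimensional convex body, the
\emph{Gram spectrahedron} $\Gram(f)$. We seek to describe these objects in
terms of the curve $C=\{f=0\}\subset\P^2$.

Rank three is well understood when $C$ is smooth. The set $\cG_3$ has $63$
elements by Coble \cite{Cob}, and for positive $f$ exactly eight of them are
psd by Powers, Reznick, Scheiderer and Sottile \cite{PRSS}. We call these
eight the \emph{vertices}. Plaumann, Sturmfels and Vinzant constructed the
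$63$ matrices from the bitangents \cite[Theorem 5.1]{PSV}. They introduced the
\emph{Steiner graph}, in which two vertices are adjacent if the segment
between them lies in the boundary of $\Gram(f)$. Their Theorem 6.2 states that
for general $f$ this graph is $K_4\sqcup K_4$, with rank five along the twelve
open segments. They also found by computer that a general linear function has
$63$, $38$ and $1$ critical points of rank $3$, $4$ and $5$, and they asked for
a geometric explanation of the number $38$.

The closest later work is that of Vill \cite{Vill}. He completed the proof
that the Steiner graph is $K_4\sqcup K_4$, for all smooth positive $f$. He
showed that proper faces of $\Gram(f)$ have dimension at most two, that a
two-dimensional face always exists, and that edges, meaning one-dimensional
faces, come from involutions of $C$. In particular, the Steiner segments are
in general not edges.

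We extend the two theorems of \cite{PSV} in two directions. The first leads
from rank three to all ranks. Let $J$ be the Jacobian of $C$, and let
$D=C-C\subset J$ be the surface of differences of two points.

\begin{Thm}\label{thm:complex}
Let $f$ be any smooth ternary quartic.
\begin{enumerate}
\item[(a)] The variety $\cG_4$ is isomorphic to $(J\setminus D)/\{\pm1\}$. Its
singular locus is $\cG_3$, which corresponds to the $63$ points of order two.
\item[(b)] The double cover $w^2=-4\det(G)$ of $\cG$ is the complement of a
hyperplane section in the Coble quartic of $C$.
\item[(c)] A general linear function on $\cG$ has exactly $63$, $38$ and $1$
critical points on the loci of matrices of rank $3$, $4$ and $5$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:real}
Let $f$ be any smooth positive ternary quartic.
\begin{enumerate}
\item[(a)] The set of matrices of rank at most four in $\Gram(f)$ is
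homeomorphic to $(S^1)^3/\{\pm1\}$. The vertices correspond to the eight fixed
points of $-1$.
\item[(b)] The body $\Gram(f)$ has at most three edges, and this bound is
attained. At least nine of the twelve Steiner segments have rank five in their
interior and are not edges.
\item[(c)] The set in (a) is the union of the relative boundaries of the
two-dimensional faces. These faces form a two-dimensional family, and each
extreme point of rank four lies on one, two or three of them. The extreme
points of rank five are dense in the boundary of $\Gram(f)$.
\end{enumerate}
\end{Thm}

These results parallel the description of Gram spectrahedra of binary sextics
by Kummer surfaces in \cite{CPSV}. Smoothness cannot be omitted, since the
numbers $63$ and $8$ already change for singular quartics \cite{Sch1}.

The second direction leads from quartics to the other cases in which
positivity implies a sum of squares. Ternary quartics are the quadratic forms
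on the Veronese surface. By Blekherman, Smith and Velasco \cite{BSV}, the
irreducible varieties with dense real points on which all nonnegative
quadratic forms are sums of squares are those of minimal degree. The smooth
ones, apart from $\P^n$, are the quadrics, the Veronese surface and the
rational normal scrolls. On such a variety of dimension $m$, the smallest rank
of a Gram matrix of a general form is $m+1$. Blekherman, Plaumann, Sinn and
Vinzant \cite{BPSV} counted the complex, real and psd matrices of that rank for
$m=2$. Hanselka and Sinn \cite{HS} counted the psd ones on scrolls of every
dimension, and Scheiderer \cite{Sch2} studied the segments between them for
$m=1$. We define vertices and the Steiner graph as above, and we settle the
remaining cases.

\begin{Thm}\label{thm:scroll}
Let $f$ be a general quadratic form on a smooth rational normal scroll of
dimension $m\ge2$ and degree $d$. Then $f$ has exactly $4^{d-1}$ Gram matrices
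of rank $m+1$. If $f$ is positive, then $2^{d-1}$ of them are real for odd $d$,
and $2^d$ for even $d$. The psd ones can be labeled $G_I$, by the subsets
$I\subset\{1,\dots,d\}$ modulo complement, so that
\begin{equation}\label{eq:rank}
\rank(G_I+G_{I'})\;=\;\min\{\,2m+2,\; m+1+2k,\; m+d\,\},
\end{equation}
where $k=\min\{|I\triangle I'|,\,d-|I\triangle I'|\}$. Thus the Steiner graph
is complete if $d\ge m+3$. Otherwise, two distinct vertices are adjacent if
and only if $k<\lfloor d/2\rfloor$.
\end{Thm}

Table \ref{tab} shows the outcome. Its last row is new, except for the psd
count and the complex count for $m=2$.

\begin{table}[htb]
\begin{tabular}{lrrl}
The variety & Complex & Psd & Steiner graph\\ \hline
quadric in $\P^n$ & $n+1$ & $2$ & two isolated vertices\\
rational normal curve, $d\ge4$ & $\frac12\binom{2d}{d}$ & $2^{d-1}$ & complete\\
Veronese surface & $63$ & $8$ & $K_4\sqcup K_4$\\
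scroll of dimension $m\ge2$ & $4^{d-1}$ & $2^{d-1}$ & given by \eqref{eq:rank}
\end{tabular}
\medskip
\caption{Gram matrices of minimal rank of a general positive form.}\label{tab}
\end{table}

Section \ref{sec:conics} collects the linear algebra that we need. In Section
\ref{sec:kummer} we attach a Gram matrix to each point of $J\setminus D$, and
we show that its entries are quotients of theta functions of order two. In
Section \ref{sec:coble} this yields a formula for the Coble quartic in the
coefficients of $f$. In Section \ref{sec:degree} we obtain the number $38$ from
a Chern class on the blow-up of $J$. Section \ref{sec:real} treats the real
points and the faces of $\Gram(f)$.

Section \ref{sec:scroll} concerns scrolls and can be read independently. There
we compute all Gram matrices of minimal rank from a single one, by inverting
principal submatrices of a skew-symmetric matrix. This step needs only a
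squarefree discriminant. For scrolls we do not decide which Steiner segments
are edges of the convex body.

\section{Gram Matrices and Dual Conics}\label{sec:conics}

Let $V=\C^3$ and $R=\C[x,y,z]$, and let $\bS$ be the space of symmetric
$3\times3$-matrices. For $a,b\in V$ we put $ab=\frac12(ab^T+ba^T)\in\bS$. We
identify $\bS$ with the dual of $R_2$, so that $a^2$ is evaluation at $a$. A
symmetric $6\times6$-matrix $G$ is then a quadratic form on $\bS$, or
equivalently an element of $\Sym^2R_2$, where we denote the product by
$u\circ u'$. Its image $\im G\subset R_2$ is the annihilator of
$\ker G\subset\bS$. It is a Gram matrix of $f$ when $G(a^2)=f(a)$ for all $a$.

Write $f=\sum f_{ijkl}x_ix_jx_kx_l$ with a symmetric tensor $(f_{ijkl})$. One
Gram matrix is $G_0(q)=\sum f_{ijkl}q_{ij}q_{kl}$. The quadratic forms that
vanish on all $a^2$ are spanned by the $2\times2$-minors. Hence
\[
\cG=\{\,G_0+\Phi_\Lambda:\Lambda\in\bS\,\},\qquad\text{where}\quad
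\Phi_\Lambda(q)=\tr(\Lambda\cdot\adj q).
\]
Since $\Phi_\Lambda$ is the derivative of $\det$ in the direction $\Lambda$,
its polarization $\Phi_\Lambda(q,q')$ is symmetric in all three arguments. In
particular,
\begin{equation}\label{eq:sym}
q\in\ker\Phi_\Lambda\iff\Lambda\in\ker\Phi_q .
\end{equation}
In the coordinates $q_{11},q_{22},q_{33},q_{12},q_{13},q_{23}$ we have
\begin{equation}\label{eq:diag}
\Phi_{\diag(\alpha,\beta,\gamma)}=
\frac12\begin{pmatrix}0&\gamma&\beta\\ \gamma&0&\alpha\\ \beta&\alpha&0\end{pmatrix}
\oplus\diag(-\gamma,-\beta,-\alpha).
\end{equation}
Using the action of ${\rm SL}_3(\C)$, we deduce for linearly independent $a,b$ that
\begin{equation}\label{eq:ker}
\det\Phi_\Lambda=-\tfrac14(\det\Lambda)^2,\qquad
\ker\Phi_{ab}=\langle a^2,b^2\rangle,\qquad \ker\Phi_{a^2}=aV.
\end{equation}

From here through Section \ref{sec:real}, the quartic $f$ is smooth. The next
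lemma rests on the same observation as Hilbert's proof of his three squares
theorem; cf.\ \cite{BPSV}.

\begin{Lemma}\label{lem:local}
For $G\in\cG$, the space $\ker G$ contains no matrix of rank one, and every
quadratic form on $\ker G$ is the restriction of some $\Phi_\Lambda$. The set
$\cG_2$ is empty, $\cG_3$ is finite, and $\cG_4$ is a normal variety of pure
dimension three with singular locus $\cG_3$.
\end{Lemma}

\begin{proof}
If $a^2\in\ker G$, then all quadrics in $\im G$ vanish at $a$, and $f$ is
singular there. So $\im G$ has no base point, and it contains a regular
sequence of three quadrics. The quotient of $R$ by these has Hilbert series
$(1+t)^3$, whence $R_4=(\im G)\cdot R_2$. Every element of $\Sym^2R_2$
therefore differs from some $\Phi_\Lambda$ by an element of $(\im G)\circ R_2$,
and the latter vanishes on $\ker G$.

Let $r=\rank G$. We have just shown that the Schur complement of an invertible
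principal $r\times r$-block is a submersion from a neighborhood of $G$ in
$\cG$ to the symmetric matrices of size $6-r$. It preserves the corank. For
$r=4$ it follows that $\cG_4$ is smooth of codimension three at $G$. For $r=3$
the map is a local isomorphism, and it identifies $\cG_4$ with the cone
$\C^3/\{\pm1\}$ of symmetric $3\times3$-matrices of rank at most one.
\end{proof}

\section{Sums of Four Squares and the Kummer Threefold}\label{sec:kummer}

The canonical bundle of $C$ is $\omega=\cO_C(1)$. Thus $H^0(\omega)=R_1$,
$H^0(\omega^2)=R_2$, and the tangent space of $J$ at $0$ is $V$. We use the
following classical facts \cite{GG,Wel}. The map
$\delta:C\times C\to J$, $(p,p')\mapsto\cO(p-p')$, contracts the diagonal and
embeds its complement. Its image $D$ belongs to $|2\Theta|$, where $\Theta$ is
a symmetric theta divisor. The projectivized tangent cone of $D$ at $0$ is the
quartic $C$. The sections of $\cO(2\Theta)$ are even and form a space of
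dimension eight.

For $L\in J\setminus\{0\}$, Riemann--Roch gives $h^0(\omega L^{\pm1})=2$.
It also shows that $\omega L$ has a base point if and only if $L\in D$. Choose
bases $s_1,s_2$ of $H^0(\omega L)$ and $t_1,t_2$ of $H^0(\omega L^{-1})$. Let
$M_L$ be the matrix of quadrics $m_{ij}=s_it_j\in R_2$. This is the usual
passage from line bundles to determinantal representations \cite{Be1}. The
quartic $\det M_L$ vanishes on $C$, so we may write
\begin{equation}\label{eq:gamma}
\Gamma_L\;:=\;m_{11}\circ m_{22}-m_{12}\circ m_{21}\;=\;\sigma G_0+\Phi_\Lambda
\qquad(\sigma\in\C,\ \Lambda\in\bS).
\end{equation}
A change of bases only rescales $\Gamma_L$.

\begin{Lemma}\label{lem:gamma}
The matrix $\Gamma_L$ has rank three or four, and its image is spanned by the
$m_{ij}$. If $L=\cO(p-p')$ with $p\ne p'$, then $\sigma=0$ and $\Lambda$ is a
nonzero multiple of $pp'$. If $L\notin D$, then $\sigma\neq0$.
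\end{Lemma}

\begin{proof}
The kernel of $H^0(\omega L)\otimes H^0(\omega L^{-1})\to R_2$ contains no
tensor of rank one. So it is zero or spanned by a tensor of rank two. Hence the
linear map $M_L:\bS\to\C^{2\times2}$ has an image of dimension at least three,
on which $\det$ is nondegenerate. This proves the first claim.

If $L=\cO(p-p')$, then $m_{ij}=a_ib_j$ for linear forms $a_i$ vanishing at $p'$
and $b_j$ vanishing at $p$. Thus $\sigma=0$ and $p^2,p'^2\in\ker\Phi_\Lambda$.
By \eqref{eq:sym} and \eqref{eq:ker}, $\Lambda$ lies in
$pV\cap p'V=\langle pp'\rangle$.

Suppose that $L\notin D$ and $\sigma=0$. Unique factorization in $R$ gives forms
$a_i,b_j$ with $m_{ij}=a_ib_j$. As $s_1/s_2=a_1/a_2$ and $t_1/t_2=b_1/b_2$ are
not constant, these forms are linear. The pencil $|\omega L|$ has no base point,
so $a_1/a_2$ has degree four on $C$. It is then the projection from a point off
$C$, and $\omega L\cong\omega$. This contradicts $L\neq0$.
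\end{proof}

We now let $L$ vary. Fix a normalized Poincar\'e bundle. The spaces
$H^0(\omega L^{\pm1})$ form rank two bundles $E_\pm$ on $J\setminus\{0\}$, each
with first Chern class $-\Theta$ \cite[VII.4]{ACGH}. By \eqref{eq:gamma},
$\sigma$ and the $\Lambda_{ij}$ are sections of
$\cL=(\det E_+\otimes\det E_-)^{-1}$. The line bundle and its sections extend
across the point $0$. By Lemma \ref{lem:gamma}, the divisor of $\sigma$ is a
multiple of $D$. Both $\cL$ and $D$ have class $2\Theta$, so
\[
{\rm div}(\sigma)=D\qquad\text{and}\qquad\cL\cong\cO(2\Theta).
\]

\begin{proof}[Proof of Theorem \ref{thm:complex}(a)]
Consider the morphism $J\setminus D\to\cG_4$, $L\mapsto\Gamma_L/\sigma(L)$. We
claim that it is surjective with fibers $\{L,L^{-1}\}$.

Any $G\in\cG_4$ is the pullback of $\det$ under a linear map
$M:\bS\to\C^{2\times2}$ with kernel $\ker G$. We regard $M$ as a matrix of
quadrics $m_{ij}$ with determinant $f$. By Lemma \ref{lem:local} it has rank
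exactly one at each point of $C$. Hence $m_{ij}=s_it_j$, where $s_1,s_2$
generate a line bundle $F$ on $C$ and $t_1,t_2$ generate $\omega^2F^{-1}$. The
conics $m_{11}$ and $m_{12}$ are coprime, since $f$ is irreducible and lies in
the ideal they generate. Their intersection is the zero scheme of $s_1$, so
$\deg F=4$. Write $F=\omega L$. If $L$ were trivial, the $s_i$ and $t_j$ would be
linear forms and $\det M=0$. So $L\ne0$, and $L\notin D$ because $F$ has no base
point. Thus $M=M_L$ and $G=\Gamma_L$.

By Witt's theorem, $G$ determines $M$ up to the orthogonal group of $\det$. That
group is generated by maps $M\mapsto gMg'$, which preserve $L$, and by
transposition, which replaces $L$ with $L^{-1}$. Together with the first
statement of Lemma \ref{lem:gamma}, this proves the claim.

We obtain a bijective morphism from $(J\setminus D)/\{\pm1\}$ to the normal
variety $\cG_4$. It is an isomorphism by Zariski's Main Theorem. The singular
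points of the quotient are the points of order two. None of these lies on $D$,
because $C$ is not hyperelliptic.
\end{proof}

The next two sections depend on the behavior of our sections at the origin.

\begin{Lemma}\label{lem:taylor}
Viewed as theta functions of $v\in V$, they satisfy
\[
\Lambda(v)=\kappa\,v^2+O(|v|^4)\quad\text{and}\quad
\sigma(v)=\kappa'f(v)+O(|v|^6),\qquad\kappa,\kappa'\in\C^*.
\]
\end{Lemma}

\begin{proof}
The second formula restates the description of the tangent cone of $D$. For the
first, note that $pp'$ is a nowhere vanishing section of
$(\omega\boxtimes\omega)\otimes\bS$ on $C\times C$. By Lemma \ref{lem:gamma} we
have $\delta^*\Lambda=\tau\cdot pp'$, where $\tau$ is a section of
$\delta^*\cL\otimes(\omega\boxtimes\omega)^{-1}$ whose divisor is $n$ times the
diagonal. Taking degrees on the diagonal gives $-8=-4n$, so $n=2$. In particular
$\Lambda(0)=0$. Since $\Lambda$ is even, $\Lambda(v)=A(v^2)+O(|v|^4)$ for an
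endomorphism $A$ of $\bS$.

The derivative of $\delta$ normal to the diagonal at $(p,p)$ is a nonzero
multiple of $p\in V$. Hence $A(p^2)$ is a nonzero multiple of $p^2$ for all
$p\in C$. The eigenvalue is constant as $C$ is connected, and the $p^2$ span
$\bS$. So $A$ is a nonzero scalar.
\end{proof}

\section{A Determinantal Formula for the Coble Quartic}\label{sec:coble}

The system $|2\Theta|$ embeds the Kummer threefold $J/\{\pm1\}$ in $\P^7$. There
is a unique quartic hypersurface that is singular along it \cite{Cob,Be2}. This
\emph{Coble quartic} is the moduli space of semistable rank two bundles on $C$
with trivial determinant \cite{NR}. Its equation has been expressed in theta
constants in \cite{RSSS,GSM}. We express it in the coefficients of $f$.

\begin{Thm}\label{thm:coble}
Let $P_3=\det\Lambda-\frac12\sigma\,G_0(\Lambda)$. The expression
\[
\Cob(\theta,\sigma,\Lambda)\;=\;
\frac{(\sigma^2\theta+P_3)^2+4\det(\sigma G_0+\Phi_\Lambda)}{\sigma^2}
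\]
is a polynomial of degree four in the eight variables
$\theta,\sigma,\Lambda_{ij}$. It defines the Coble quartic of $C$.
\end{Thm}

Setting $\sigma=1$ and $w=\theta+P_3$ gives Theorem \ref{thm:complex}(b). Thus a
Gram matrix of rank six corresponds to two stable bundles, and one of rank five
to a single stable bundle.

\begin{proof}
Let $\Lambda=\diag(\alpha,\beta,\gamma)$ be invertible. By \eqref{eq:diag},
\[
\det(\Lambda)\,\Phi_\Lambda^{-1}=
\begin{pmatrix}-\alpha^2&\alpha\beta&\alpha\gamma\\
\alpha\beta&-\beta^2&\beta\gamma\\ \alpha\gamma&\beta\gamma&-\gamma^2\end{pmatrix}
\oplus\diag(-\alpha\beta,-\alpha\gamma,-\beta\gamma).
\]
The entries of $G_0$ in positions $(q_{ii},q_{jj})$ and $(q_{ij},q_{ij})$ are
$f_{iijj}$ and $4f_{iijj}$, the latter for $i\ne j$. It follows that
$\tr(\Phi_\Lambda^{-1}G_0)=-G_0(\Lambda)/\det\Lambda$. By
${\rm SL}_3$-equivariance this holds for all invertible $\Lambda$. Combining it
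with \eqref{eq:ker}, we get
\begin{equation}\label{eq:square}
-4\det(\sigma G_0+\Phi_\Lambda)\;=\;P_3^2-\sigma^2P_4
\end{equation}
for a quartic form $P_4(\sigma,\Lambda)$. So
$\Cob=\sigma^2\theta^2+2P_3\theta+P_4$ is a polynomial.

Now substitute the sections $\sigma$ and $\Lambda$ of $\cL$. The matrix
$\Gamma_L$ has corank at least two, so all partial derivatives of
\eqref{eq:square} vanish on $J$. For $\partial=\partial/\partial\Lambda_{ij}$
this says that $2P_3\,\partial P_3=\sigma^2\,\partial P_4$ on $J$. Along
$D\setminus\{0\}$ we have $\partial P_3=\partial\det\Lambda$, and these do not
all vanish because $\Lambda$ has rank two there. Hence $P_3$ vanishes to order at
least two along $D$, and $\theta=-P_3/\sigma^2$ is a regular section of $\cL$.

Lemma \ref{lem:taylor} gives $\det\Lambda(v)=O(|v|^{10})$ and
$G_0(\Lambda(v))=\kappa^2f(v)+O(|v|^6)$. Therefore
$\theta(0)=\kappa^2/(2\kappa')\neq0$. By the same lemma, the eight sections
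$\theta,\Lambda_{ij},\sigma$ are linearly independent. They are thus coordinates
on $\P^7$. In the chart $\sigma=1$ we have $\Cob=w^2+4\det G$, and on the Kummer
threefold $w=0$ and $\rank G\le4$. So $\Cob$ is singular along the Kummer
threefold, and uniqueness completes the proof.
\end{proof}

\section{The Algebraic Degree of Optimization}\label{sec:degree}

Every linear function on $\cG$ has the form
$G_0+\Phi_\Lambda\mapsto\tr(c\Lambda)$ for a symmetric matrix $c$, up to an
additive constant. For general $c$, the number of its critical points on
$\cG_r\setminus\cG_{r-1}$ is the algebraic degree of semidefinite programming in
rank $r$; see \cite{NRS}. For $r=3$ this is $|\cG_3|=63$. The following two
propositions complete the proof of Theorem \ref{thm:complex}.

\begin{Prop}\label{prop:38}
For general $c$ there are exactly $38$ critical points of rank four.
\end{Prop}

\begin{proof}
Let $N$ be their number, and put $h=\tr(c\Lambda)/\sigma$ on $J\setminus D$. Away
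from the points of order two, $J\setminus D\to\cG_4$ is \'etale of degree two.
There the differentials of the functions $\Lambda_{ij}/\sigma$ generate the
cotangent bundle, so $dh$ has $2N$ zeros, all of them simple. At a point of order
two, the Zariski cotangent space of $(J\setminus D)/\{\pm1\}$ is the space of
quadratic forms on $V$, and it is spanned by our six coordinates. So $h$ has a
critical point there whose Hessian is a general quadratic form. Altogether $dh$
has $63+2N$ simple zeros on $J\setminus D$.

We count them with logarithmic forms, as is done for likelihood equations in
\cite{CHKS}. Let $\wt J$ be the blow-up of $J$ at $0$, with exceptional plane
$E$. Let $H$ be the pullback of $2\Theta$, and let $\wt D\sim H-4E$ be the strict
transform of $D$. It meets $E$ in the smooth quartic $C$, so $\wt D+E$ has simple
normal crossings. By Lemmas \ref{lem:gamma} and \ref{lem:taylor}, the
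$\Lambda_{ij}$ define sections of $H-2E$ without common zero on $\wt D\cup E$. By
Bertini's theorem, the zero divisor of the section $\tr(c\Lambda)$ of $H-2E$ is
transversal to $\wt D$, to $E$ and to $\wt D\cap E$.

The polar divisor of $h$ is $\wt D+2E\sim H-2E$. Hence $dh$ is a section of
\[
\mathcal F=\Omega^1_{\wt J}\bigl(\log(\wt D+E)\bigr)\otimes\cO(H-2E).
\]
Near a point of $\wt D\cap E$ write $h=u/(\xi\eta^2)$, where $\xi$ and $\eta$ are
equations of $\wt D$ and $E$. Then
\[
\xi\eta^2\,dh=du-u\,\frac{d\xi}{\xi}-2u\,\frac{d\eta}{\eta}.
\]
This vanishes as a logarithmic form only if $u=0$ and $du$ vanishes along
$\wt D\cap E$, which transversality excludes. The same argument applies at points
lying on just one of $\wt D$ and $E$. We conclude that $63+2N=c_3(\mathcal F)$.

If $v_1,v_2,v_3$ are linear coordinates on $J$, then the forms $dv_i/\eta$ are a
local basis of $\Omega^1(\log E)$. So $\Omega^1(\log E)\cong\cO(E)^3$. The residue
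sequence
\[
0\to\Omega^1(\log E)\to\Omega^1\bigl(\log(\wt D+E)\bigr)\to\cO_{\wt D}\to0
\]
now gives the total Chern class
\[
c(\mathcal F)=\frac{(1+H-E)^3\,(1+H-2E)}{1+2E}.
\]
Since $H\cdot E=0$, $H^3=48$ and $E^3=1$, we find
$c_3(\mathcal F)=4H^3-53E^3=139$. Hence $N=(139-63)/2=38$.
\end{proof}

Rank five is elementary. Related computations with normal cones appear in
\cite{Vill2}.

\begin{Prop}\label{prop:one}
For general $c$ there is exactly one critical point of rank five. Its kernel is
spanned by $\adj c$, and the critical value is $-G_0(\adj c)/\det c$.
\end{Prop}

\begin{proof}
At a matrix with kernel $\langle q\rangle$, the tangent space of $\cG_5$ is defined
by $\tr(\Lambda\adj q)=0$. So the matrix is critical exactly when $c$ is
proportional to $\adj q$, and we may take $q=\adj c$. The condition
$q\in\ker(G_0+\Phi_\Lambda)$ reads $\Phi_q(\Lambda,\cdot)=-G_0(q,\cdot)$. By
\eqref{eq:ker} it has a unique solution $\Lambda$. The resulting matrix has rank
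five, because the kernels of the matrices in $\cG_4$ cover a set of dimension at
most four in $\P(\bS)=\P^5$. Finally,
$\det(c)\tr(c\Lambda)=\Phi_\Lambda(q)=-G_0(q)$.
\end{proof}

\begin{Example}
The program for the Fermat quartic $x^4+y^4+z^4$ that is solved in
\cite[\S6]{PSV} has
\[
2c=\begin{pmatrix}34&-86&-105\\-86&-9&-73\\-105&-73&159\end{pmatrix},
\qquad\det(2c)=-2624959 .
\]
The denominator $6890409751681$ of the solution printed there is the square of
this determinant. The optimal value is $136591565/5249918$. \qed
\end{Example}

\section{The Gram Spectrahedron}\label{sec:real}

Now let $f$ be positive, so that $C$ has no real points. A line bundle that is
isomorphic to its conjugate carries an antilinear map $j$ over complex conjugation
with $j^2=1$ or $j^2=-1$. In genus three the group $J(\R)$ has two components, both
three-dimensional tori, and the identity component consists of the bundles with
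$j^2=1$ \cite[\S\S2--3]{GH}. Let $\mathbb T$ be the other component. As the
identity component is divisible, $\mathbb T$ is its translate by a point of order
two.

\begin{proof}[Proof of Theorem \ref{thm:real}(a)]
It suffices to show that $\mathbb T\cap D=\emptyset$, and that the psd matrices in
$\cG_4$ are exactly the images of the points of $\mathbb T$.

A psd matrix of rank at most four comes from real quadrics $u_1,\dots,u_4$, and it
is the determinant of
\[
M=\begin{pmatrix}u_1+iu_2&u_3+iu_4\\-u_3+iu_4&u_1-iu_2\end{pmatrix}.
\]
Here $\ol M=\varepsilon M\varepsilon^{-1}$ for
$\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The
column spaces of $M$ along $C$ form the line bundle $(\omega L)^{-1}$. It is
preserved by $(p,v)\mapsto(\bar p,\varepsilon^{-1}\bar v)$, a map with square $-1$.
Hence $L\in\mathbb T$.

Conversely, let $L\in\mathbb T$. Suppose that $L=\cO(p-p')$, necessarily with
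$p\neq p'$. Then the divisors $p+\bar p'$ and $\bar p+p'$ are linearly equivalent,
hence equal, and this forces $p=\bar p$. So $L\notin D$. Choose the maps $j$ on
$\omega L$ and $\omega L^{-1}$ so that their product is conjugation on $\omega^2$,
and take bases with $s_2=js_1$ and $t_2=jt_1$. Then $m_{22}=\ol{m_{11}}$ and
$m_{21}=-\ol{m_{12}}$. Thus
$\Gamma_L=m_{11}\circ\ol{m_{11}}+m_{12}\circ\ol{m_{12}}$ is psd. Since $f$ is
positive, $\sigma>0$, and $\Gamma_L/\sigma$ lies in $\Gram(f)$.
\end{proof}

We turn to the faces. The relative interior points of a face share a kernel $K$,
which determines the face. Its direction space is
$\{\Phi_\Lambda:K\subset\ker\Phi_\Lambda\}$; see \cite{RG}. The next lemma is
essentially due to Vill \cite[\S5]{Vill}.

\begin{Lemma}\label{lem:faces}
A proper face of positive dimension is of one of two types. Either
$K=\langle q\rangle$ with $\rank q=2$ and the face has dimension two, or
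$K=a\ell$ for a real point $a$ and a real line $\ell\not\ni a$ in $\P^2$ and the
face is an edge.
\end{Lemma}

\begin{proof}
Recall that $K\otimes\C$ contains no matrix of rank one. If $K=\langle q\rangle$,
then the direction space is $\ker\Phi_q$ by \eqref{eq:sym}, and \eqref{eq:ker}
applies. Let $\dim K\ge2$ and $K\subset\ker\Phi_\Lambda$ with $\Lambda\neq0$. By
\eqref{eq:ker}, $\Lambda$ cannot have rank two or three. So $\Lambda=\pm a^2$ and
$K\subset aV$, and $a^2\notin K$ yields $K=a\ell$. A linear space of symmetric
matrices of rank at most one has dimension at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(b)]
Given an edge with kernel $a\ell$, choose coordinates with $a=(0:0:1)$ and
$\ell=\{z=0\}$. Then $f$ is a positive definite quadratic form in
$x^2,xy,y^2,z^2$. The third derivative of $f$ in the direction $a$ is a nonzero
multiple of $z$. So $a$ determines $\ell=\ell_a$, and hence the edge.

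Let $b\ne a$ be the point of a second edge. We claim that $b\in\ell_a$. We may
assume that the line $\lambda$ through $a$ and $b$ is $\{y=0\}$. The restriction
$f|_\lambda$ is a positive definite quadratic form in $x^2,z^2$. Its roots $z/x$
are therefore $\pm\rho,\pm\bar\rho$ with $\rho^2\notin\R$. The involution
$z/x\mapsto-z/x$ has the fixed points $a$ and $\lambda\cap\ell_a$. It sends each
root to the unique root that lies in the other half of
$\lambda(\C)\setminus\lambda(\R)$ and is not conjugate to it. This description
involves only $f$ and $\lambda$, and it determines the involution. Applying it to
the second edge, we see that $b$ is a fixed point too. The claim follows.

Suppose there were four edges, with points $a,b,b',b''$. The lines $\ell_a$ and
$\ell_b$ are distinct, because only the first contains $b$. Both contain $b'$ and
$b''$, a contradiction. Example \ref{ex:fermat} below has three edges.

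The interior of a Steiner segment lies in the relative interior of a proper face
of positive dimension. By Lemma \ref{lem:faces}, either the segment is an edge, or
it has rank five and lies in a two-dimensional face.
\end{proof}

\begin{Prop}\label{prop:incidence}
Let $G\in\Gram(f)$ have rank four, and let $q\in\ker G$ be real, nonzero and
singular. Then $G$ lies on a two-dimensional face with kernel $\langle q\rangle$.
\end{Prop}

\begin{proof}
Let $\ker G=\langle q,q'\rangle$. We claim that $\Phi_\Lambda(q')\neq0$ for some
$\Lambda\in\ker\Phi_q$. Choose complex coordinates with $q=e_1e_2$. If the claim
fails, then taking $\Lambda=e_1^2$ and $\Lambda=e_2^2$ gives
\[
q'_{22}q'_{33}=(q'_{23})^2\qquad\text{and}\qquad q'_{11}q'_{33}=(q'_{13})^2 .
\]
If $q'_{33}\neq0$, we add a multiple of $q$ to $q'$ to achieve
$q'_{12}q'_{33}=q'_{13}q'_{23}$, and this matrix has rank one. If $q'_{33}=0$, then
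$\ker G$ is a pencil of $2\times2$-matrices, so again it has a member of rank one.
Both cases contradict Lemma \ref{lem:local}.

Hence there is a real $\Lambda\in\ker\Phi_q$ with $\Phi_\Lambda(q')>0$. For small
$\epsilon>0$, the matrix $G+\epsilon\Phi_\Lambda$ is psd with kernel
$\langle q\rangle$. Its face has dimension two and contains $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(c)]
The relative boundary of a two-dimensional face has rank at most four. Conversely,
let $G\in\Gram(f)$ have rank four. By Proposition \ref{prop:incidence}, the
two-dimensional faces through $G$ correspond to the real zeros of the binary cubic
$\det|_{\ker G}$. There is at least one. If the cubic vanishes identically, then
$\ker G$ is a pencil of point pairs, which have a fixed point or lie on a fixed
line. The second case would produce a member of rank one. So $\ker G=a\ell$, and $G$
is an interior point of an edge. Thus an extreme point of rank four lies on one, two
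or three faces of dimension two. Finally, each vertex is an endpoint of a Steiner
segment \cite[Theorem 4.14]{Vill}. The midpoint of that segment lies on a
two-dimensional face, and hence so does the vertex.

Consider the semialgebraic set of pairs $(G,\langle q\rangle)$ such that $G$ is in
the relative boundary of a two-dimensional face with kernel $\langle q\rangle$. It
maps onto $\mathbb T/\{\pm1\}$. The fibers are finite, except over the finitely many
vertices and edges, whose preimage has dimension at most two. So the set of pairs has
dimension three. Each face contributes a curve, so the faces form a family of
dimension two, and their union has dimension at most four. All other points of the
five-dimensional boundary of $\Gram(f)$ are extreme points of rank five.
\end{proof}

\begin{Example}\label{ex:fermat}
For $f=x^4+y^4+z^4$ we have $G_0=\diag(1,1,1,0,0,0)$. By \eqref{eq:diag}, the segments
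$\{G_0-t\,\Phi_{e_i^2}:0\le t\le2\}$ for $i=1,2,3$ are edges. The face with kernel
$\langle e_1e_2\rangle$ is the quarter disc
\[
\{\,G_0-s\,\Phi_{e_1^2}-t\,\Phi_{e_2^2}\;:\;s,t\ge0,\ s^2+t^2\le4\,\}.
\]
Its corners are vertices, its two radii are edges, and its arc consists of extreme
points of rank four. The chord under the arc is a Steiner segment of rank five. \qed
\end{Example}

\section{Scrolls and Their Steiner Graphs}\label{sec:scroll}

Fix positive integers $a_1,\dots,a_m$ with sum $d$. The linear forms on the
corresponding scroll are the row vectors whose $j$th entry is a polynomial in $t$ of
degree at most $a_j$. They form a space of dimension $m+d$. A quadratic form $f$ is a
symmetric $m\times m$-matrix $A(t)$ with $\deg A_{ij}\le a_i+a_j$. We regard all these
polynomials as binary forms, so that they have values at $t=\infty$.

We assume that $\Delta=\det A$ has $2d$ distinct roots in $\C$. As $\Delta$ is not a
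square, no Gram matrix has rank $m$ or less. The Gram matrices of rank $m+1$ are the
orbits under ${\rm O}_{m+1}(\C)$ of the \emph{factorizations}
\[
A=B^TB,
\]
where $B$ has $m+1$ rows that are linear forms on the scroll. If $A$ is real and
positive definite on $\P^1(\R)$, then there are exactly $2^{d-1}$ orbits of real
factorizations, by the theorem of Hanselka and Sinn \cite{HS}.

Fix one factorization $B$. Let $\nu(t)$ be the vector of its signed maximal minors,
defined by $\nu^Tv=\det(B\,|\,v)$. Then
\begin{equation}\label{eq:nu}
\nu^TB=0,\qquad\nu^T\nu=\Delta,\qquad B\adj(A)B^T+\nu\nu^T=\Delta\cdot I .
\end{equation}
The last identity is checked on $\nu$ and on the columns of $B$. Since $\Delta$ is
squarefree, $\nu$ has no zero on $\P^1$. We form the skew-symmetric
$2d\times2d$-matrix $S$, indexed by the roots of $\Delta$, with entries
\[
S_{zw}=\frac{\nu(z)^T\nu(w)}{z-w}\quad(z\neq w),\qquad S_{zz}=0.
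\]
Write $S_Z$ for the principal submatrix on a set $Z$ of roots. The empty matrix counts
as invertible.

\begin{Thm}\label{thm:pfaffian}
The Gram matrices of rank $m+1$ correspond bijectively to the partitions $Z\,|\,Z^c$ of
the roots of $\Delta$ for which $S_Z$, or equivalently $S_{Z^c}$, is invertible. The
matrix with label $Z\,|\,Z^c$ comes from the factorization $T_ZB$, where
\[
T_Z(t)\;=\;I-\sum_{z,w\in Z}(S_Z^{-1})_{zw}\,\frac{\nu(w)\,\nu(z)^T}{t-z}.
\]
\end{Thm}

Thus all of them are found from $B$ by rational arithmetic with the roots of $\Delta$.
The matrix $S$ plays the part that the bitangent matrix plays in \cite{PSV}. Rational
orthogonal matrices are also used to compare factorizations in \cite{HS}, and
recovering such a matrix from its poles is a standard device of interpolation theory
\cite{BGR}.

\begin{proof}
At a root $z$ the matrix $A(z)$ has corank one, so $\adj A(z)=-\kappa_z\kappa_z^T$ for
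some vector $\kappa_z$, which we fix. By \eqref{eq:nu}, we have
$B(z)\kappa_z=\epsilon_z\nu(z)$ with $\epsilon_z=\pm1$. Multiplying $B$ by an orthogonal
matrix multiplies all these signs by its determinant. Let $B'$ be a second
factorization, with minors $\nu'$ and signs $\epsilon'_z$. Put
\begin{equation}\label{eq:T}
T=\frac{B'\adj(A)B^T+\nu'\nu^T}{\Delta}.
\end{equation}
Then $TB=B'$ and $T\nu=\nu'$, so $T$ is orthogonal with determinant one. It is regular
at infinity. At a root $z$, its numerator equals
$(1-\epsilon_z\epsilon'_z)\,\nu'(z)\nu(z)^T$. The poles of $T$ are therefore simple, and
they form the set $Z=\{z:\epsilon_z\ne\epsilon'_z\}$. If $Z$ is empty, then $T$ is
constant. Applying this remark to any two factorizations, we see that $Z\,|\,Z^c$
determines the Gram matrix of $B'$, and is determined by it.

It remains to decide which sets $Z$ occur. Consider any matrix of the form
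\[
T=I+\sum_{z\in Z}\frac{u_z\,\nu(z)^T}{t-z},\qquad\text{and put}\quad
y_z=\nu(z)+\sum_{w\in Z}S_{zw}u_w .
\]
The vector $y_z$ is the value at $z$ of the regular part of $T$, applied to $\nu(z)$.
Since $\nu(z)^T\nu(z)=0$, the polar part of $TT^T$ at $z$ is
$(u_zy_z^T+y_zu_z^T)/(t-z)$.

Suppose that $S_Z$ is invertible. Then the system $y_z=0$ for $z\in Z$ has a unique
solution, which gives $T=T_Z$. The matrix $TT^T$ has no poles, so it equals $I$. No $u_z$
is zero, since otherwise $y_z=T(z)\nu(z)\neq0$. The product $B'=TB$ is polynomial because
$\nu(z)^TB(z)=0$, and its entries have the required degrees. So $B'$ is a factorization.
As $\det T=1$, we have $\nu'=T\nu$, so $T$ is the matrix \eqref{eq:T}. Hence $Z$ occurs.

Conversely, suppose that $Z$ occurs. After replacing $B'$ by $T(\infty)^{-1}B'$, the
matrix \eqref{eq:T} has the above form with all $u_z\ne0$. Orthogonality forces $y_z=0$.
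Let $S_Z\gamma=0$ and $g=\sum_{z\in Z}\gamma_z\nu(z)/(t-z)$. The polar part of $Tg$ at $z$
is $\bigl(\gamma_zy_z+(S_Z\gamma)_zu_z\bigr)/(t-z)=0$, and $Tg$ vanishes at infinity. Thus
$g=0$ and $\gamma=0$. So $S_Z$ is invertible.
\end{proof}

\begin{Example}
For $m=1$, the vectors $\nu(z)$ lie on the two isotropic lines in $\C^2$, with $d$ on each.
The matrix $S$ has two zero blocks and two rescaled Cauchy blocks. So $S_Z$ is invertible
exactly when $Z$ has equally many roots of both kinds. We recover the familiar count
$\frac12\binom{2d}{d}$ for binary forms. \qed
\end{Example}

\begin{Remark}\label{rem:real}
Let $A$ be positive and $B$ real. Complex conjugation acts on the labels in the obvious
way, and a real $B'$ gives $Z=\ol Z$. There are $2^{d-1}$ partitions with $Z=\ol Z$. By the
count in \cite{HS} they all occur, and they label the vertices. We identify such a set $Z$
with a subset $I$ of the $d$ conjugate pairs of roots. The remaining real Gram matrices of
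rank $m+1$ satisfy $\ol Z=Z^c$.
\end{Remark}

For the general case we need to know how the roots move with $B$.

\begin{Lemma}\label{lem:general}
Let $m\ge2$ and let $B$ be general. Then the entries $\nu_0,\dots,\nu_m$ of $\nu$ are
linearly independent, and the following hold for every set $Z$ of roots.
\begin{enumerate}
\item[(i)] If $|Z|$ is even, then $S_Z$ is invertible.
\item[(ii)] The vectors $\nu(z)$, $z\in Z$, span a space of dimension $\min\{|Z|,m+1\}$.
\item[(iii)] If $|Z|=d$ and $\Delta=PQ$, where $P$ has the roots $Z$, then the polynomials
$\nu_0,\dots,\nu_m,P,Q$ span a space of dimension $\min\{m+3,d+1\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A general $B$ has rank $m$ on all of $\P^1$. Its columns identify the kernel of $\nu^T$
with $\bigoplus\cO(-a_j)$. This bundle has no nonzero section, so the $\nu_i$ are
independent. For $t\neq t'$ the pair $(B(t),B(t'))$ is arbitrary, and equality of the two
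column spaces is a condition of codimension $m\ge2$. So for general $B$ only finitely many
pairs are identified, and $\nu:\P^1\to\P^m$ is birational onto its image.

Replacing $B$ by $gB$ with $g\in{\rm GL}_{m+1}(\C)$ replaces $\nu$ by $\det(g)g^{-T}\nu$.
For general $g$, the roots of $\Delta$ are thus cut out on the curve $\nu(\P^1)$ by a
general quadric. By the uniform position theorem \cite[III.1]{ACGH}, the monodromy group of
the roots is the full symmetric group. The variety of pairs $(B,Z)$ with $|Z|$ fixed is
therefore irreducible. Conditions (i)--(iii) are open on it, so in each case it suffices to
find one pair of the given size.

For (i), take $B$ real and $Z=\ol Z$, and use Remark \ref{rem:real}. For (ii), note that a
hyperplane contains $\nu(t)$ for at most $d$ values of $t$. So the $2d$ vectors $\nu(z)$
span $\C^{m+1}$.

For (iii), let $W=\langle\nu_0,\dots,\nu_m\rangle$. If $d=m$ there is nothing to prove. If
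$d=m+1$, then $P\notin W$ by (ii), which suffices. Let $d\ge m+2$. Choose independent
functionals $\phi,\psi$ on the polynomials of degree at most $d$ that vanish on $W$. We
need a factorization $\Delta=PQ$ with $\phi(P)\psi(Q)\neq\psi(P)\phi(Q)$. The functional
$\phi\otimes\psi-\psi\otimes\phi$ is nonzero on some skew-symmetric polynomial in $(x,y)$
of bidegree at most $(d,d)$. It is thus enough to show that the products $P(x)Q(y)$ span a
space containing all multiples of $x-y$ of that bidegree.

Let $W_e$ be the span of all $P(x)Q(y)$, where $P$ and $Q$ are monic of degree $e$ and $PQ$
divides $\Delta$. Exchanging two roots between the factors and using
\[
(x-z)(y-w)-(x-w)(y-z)=(z-w)(x-y),
\]
we find $(x-y)W_{e-1}\subset W_e$ for $1\le e\le d$. For $e<d$, the restriction of $W_e$ to
$x=y$ contains every polynomial of degree at most $2e$, by Lagrange interpolation. By
induction, $W_e$ contains all polynomials of bidegree at most $(e,e)$ for $e<d$. The
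inclusion for $e=d$ is now the desired statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scroll}]
The map $B\mapsto B^TB$ is dominant, since its image contains the general positive form.
Where $\Delta$ is squarefree, its fibers are finite unions of free
${\rm O}_{m+1}(\C)$-orbits. The conditions in Lemma \ref{lem:general} are invariant under
this group. So they hold for all factorizations of a general $A$.

A skew-symmetric matrix of odd size is singular. By Theorem \ref{thm:pfaffian} and Lemma
\ref{lem:general}(i), the labels are exactly the $4^{d-1}$ partitions into two parts of
even size. A partition with $\ol Z=Z^c$ has parts of size $d$, and there are $2^{d-1}$ such
partitions. With Remark \ref{rem:real}, this gives the number of real matrices.

Let $B,B'$ be real factorizations for $G_I,G_{I'}$. Their signs differ on the set of roots
given by $I\triangle I'$, or on its complement. After applying a reflection to $B'$, we may
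assume that the pole set $Z$ of \eqref{eq:T} has size $2k\le d$. Write $\Delta=PQ$, where
$P$ has the roots $Z$. Let $U,U'$ be the row spaces of $B,B'$. Since both matrices are psd,
\[
\rank(G_I+G_{I'})=2m+2-\dim(U\cap U').
\]
The space $U\cap U'$ is isomorphic to the space of pairs $(v,v')$ of constant vectors with
$B^Tv=B'^Tv'$. This equation says that $B'^T(v'-Tv)=0$, that is, $v'=Tv+\rho\,\nu'$ for a
rational function $\rho$. Such a $\rho$ has at most simple poles, all in $Z$, and it
vanishes to order at least $d$ at infinity. So $\rho=\tau/P$ with a constant $\tau$, and
$\tau=0$ if $2k<d$. Conversely, for such $\tau$, the vector $Tv+\tau\nu'/P$ is constant if
and only if it has no poles. By \eqref{eq:T} this means that
\begin{equation}\label{eq:common}
2\,\nu(z)^Tv+\tau\,Q(z)=0\qquad\text{for all }z\in Z.
\end{equation}

If $2k<d$, then Lemma \ref{lem:general}(ii) gives $\dim(U\cap U')=\max\{0,m+1-2k\}$. If
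$2k=d$, then \eqref{eq:common} says that $2\nu^Tv+\tau Q$ is a scalar multiple of $P$. So
$U\cap U'$ is the space of linear relations among $\nu_0,\dots,\nu_m,P,Q$. By Lemma
\ref{lem:general}(iii), its dimension is $\max\{0,m+2-d\}$. In both cases we obtain
\eqref{eq:rank}. Finally, the segment lies in the boundary exactly when this rank is less
than $m+d$, that is, when $d\ge m+3$ or $2k\le d-2$.
\end{proof}

\begin{Example}
There are three smooth surfaces of minimal degree in $\P^5$. On each of them, a general
positive form has a six-dimensional Gram spectrahedron with eight vertices. On the Veronese
surface there are $63$ Gram matrices of rank three, and the Steiner graph is
$K_4\sqcup K_4$. On the two scrolls there are $64$, and two vertices are adjacent exactly
when $k=1$. So their Steiner graph is the complementary graph $K_{4,4}$. \qed
\end{Example}

{\small
\begin{thebibliography}{99}

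\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
\emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem{BGR} J.~Ball, I.~Gohberg and L.~Rodman,
\emph{Interpolation of Rational Matrix Functions}, Birkh\"auser, 1990.

\bibitem{Be1} A.~Beauville, Determinantal hypersurfaces,
\emph{Michigan Math. J.} 48 (2000), 39--64.

\bibitem{Be2} A.~Beauville, The Coble hypersurfaces,
\emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 189--194.

\bibitem{BPSV} G.~Blekherman, D.~Plaumann, R.~Sinn and C.~Vinzant,
Low-rank sum-of-squares representations on varieties of minimal degree,
\emph{Int. Math. Res. Not.} (2019), 33--54.

\bibitem{BSV} G.~Blekherman, G.~Smith and M.~Velasco,
Sums of squares and varieties of minimal degree,
\emph{J. Amer. Math. Soc.} 29 (2016), 893--913.

\bibitem{CHKS} F.~Catanese, S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels,
The maximum likelihood degree, \emph{Amer. J. Math.} 128 (2006), 671--697.

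\bibitem{CPSV} L.~Chua, D.~Plaumann, R.~Sinn and C.~Vinzant,
Gram spectrahedra, arXiv:1608.00234.

\bibitem{Cob} A.~Coble, \emph{Algebraic Geometry and Theta Functions},
Amer. Math. Soc., 1929.

\bibitem{GG} B.~van Geemen and G.~van der Geer,
Kummer varieties and the moduli spaces of abelian varieties,
\emph{Amer. J. Math.} 108 (1986), 615--641.

\bibitem{GH} B.~Gross and J.~Harris, Real algebraic curves,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 157--182.

\bibitem{GSM} S.~Grushevsky and R.~Salvati Manni, On the Coble quartic,
arXiv:1212.1895.

\bibitem{HS} C.~Hanselka and R.~Sinn,
Positive semidefinite univariate matrix polynomials, arXiv:1707.08261.

\bibitem{NR} M.~S.~Narasimhan and S.~Ramanan,
$2\theta$-linear systems on abelian varieties, in
\emph{Vector Bundles on Algebraic Varieties (Bombay, 1984)},
Oxford University Press, 1987.

\bibitem{NRS} J.~Nie, K.~Ranestad and B.~Sturmfels,
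The algebraic degree of semidefinite programming,
\emph{Math. Program.} 122 (2010), 379--405.

\bibitem{PSV} D.~Plaumann, B.~Sturmfels and C.~Vinzant,
Quartic curves and their bitangents,
\emph{J. Symbolic Comput.} 46 (2011), 712--733; arXiv:1008.4104.

\bibitem{PRSS} V.~Powers, B.~Reznick, C.~Scheiderer and F.~Sottile,
A new approach to Hilbert's theorem on ternary quartics,
\emph{C. R. Math. Acad. Sci. Paris} 339 (2004), 617--620.

\bibitem{RG} M.~Ramana and A.~J.~Goldman,
Some geometric results in semidefinite programming,
\emph{J. Global Optim.} 7 (1995), 33--50.

\bibitem{RSSS} Q.~Ren, S.~Sam, G.~Schrader and B.~Sturmfels,
The universal Kummer threefold, arXiv:1208.1229.

\bibitem{Sch1} C.~Scheiderer,
Hilbert's theorem on positive ternary quartics: a refined analysis,
\emph{J. Algebraic Geom.} 19 (2010), 285--333.

\bibitem{Sch2} C.~Scheiderer,
Extreme points of Gram spectrahedra of binary forms, arXiv:1802.05513.

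\bibitem{Vill} J.~Vill, Gram spectrahedra of ternary quartics, arXiv:2112.10533.

\bibitem{Vill2} J.~Vill, Integrating spectrahedra, arXiv:2303.05815.

\bibitem{Wel} G.~Welters,
The surface $C-C$ on Jacobi varieties and 2nd order theta functions,
\emph{Acta Math.} 157 (1986), 1--22.

\end{thebibliography}
}
\end{document}
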